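\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lhu}{\leftharpoonup}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\M}{\mathcal M}
\newcommand{\vep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Hopf Galois extensions without faithful flatness]{Skew Calabi--Yau property of Hopf Galois extensions without faithful flatness}
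\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq B$ be an $H$-Galois extension, where $A$ and $H$ are skew Calabi--Yau of dimensions $d$ and $n$. We prove that $B$ is skew Calabi--Yau as soon as it is flat over $A$ on one side, and we determine its Nakayama automorphism. This answers two questions of R.~Zhu. We then show that flatness can be omitted altogether if and only if $d\leq 1$ or $n=0$.
\end{abstract}

\maketitle

\section*{Introduction}

A skew Calabi--Yau algebra is a homologically smooth algebra whose dual bimodule is the algebra itself, shifted and twisted by an automorphism, called the Nakayama automorphism. The class contains Ginzburg's Calabi--Yau algebras \cite{Gin2007}, and it is stable under many constructions involving a skew Calabi--Yau Hopf algebra $H$. This was shown for smash products in \cite{LWZ2012, RRZ2014, LMeu2019}, for certain cleft extensions in \cite{YVZ2016}, and for Galois objects in \cite{Yu2016}.

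All of these constructions are $H$-Galois extensions $A\subseteq B$. For faithfully flat extensions, Le Clainche \cite{LeC2024} proved that homological smoothness passes from $A$ and $H$ to $B$, and Zhu \cite[Theorem 2.15]{Zhu2025} proved the same for the skew Calabi--Yau property and for Van den Bergh duality. Zhu computed the Nakayama automorphism of $B$ when the extension is cleft and when $A$ is strongly separable. He asked what it is in general \cite[Question 2.16]{Zhu2025}, and whether his theorem remains true when $B$ is only flat over $A$ on both sides \cite[Question 2.20]{Zhu2025}. We are not aware of an earlier answer to either question; the later study of \c{S}tefan's spectral sequence in \cite{LNZZ2026} also assumes faithful flatness.

Our first result settles the second question, and shows that one side is enough.

\begin{thm}\label{intro-1} (Theorem \ref{flat-thm})
Let $A\subseteq B$ be an $H$-Galois extension such that $B$ is flat as a left or as a right $A$-module. If $A$ and $H$ are skew Calabi--Yau of dimensions $d$ and $n$, then $B$ is skew Calabi--Yau of dimension $d+n$. The same holds for Van den Bergh duality.
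\end{thm}

To state the answer to the first question, choose a free generator $e$ of $\omega=\Ext^d_{A^e}(A,A^e)$, so that $ea=\mu_A(a)e$. The Hopf algebra acts on $\Ext^d_{A^e}(A,B^e)=B\otimes_A\omega\otimes_AB$. Its action on $\xi=1\otimes e\otimes 1$ takes the place of the homological determinant.

\begin{thm}\label{intro-2} (Theorem \ref{Nak-thm})
In the situation of Theorem \ref{intro-1}, the equation
\[ \mu_B(b)\,\xi=\sum(\xi\lhu S^{-2}b_1)\,b_0\,\chi(Sb_2) \]
defines a Nakayama automorphism $\mu_B$ of $B$, and $\mu_B|_A=\mu_A$. Here $\chi$ is the character by which $H$ acts on $\Ext^n_H(\kk,H)$.
\end{thm}

For every faithfully flat extension, Theorem \ref{closed-thm} turns this into a closed formula in terms of a strong connection and a Hochschild cocycle representing $e$.

One would like to have Theorem \ref{intro-1} for all Hopf Galois extensions. This is false, and we determine the dimensions in which it is true.

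\begin{thm}\label{intro-3} (Theorem \ref{range-thm})
Over any field, the following are equivalent for integers $d,n\geq0$.
\begin{enumerate}
\item For every $H$-Galois extension $A\subseteq B$ with $A$ and $H$ skew Calabi--Yau of dimensions $d$ and $n$, the algebra $B$ is skew Calabi--Yau.
\item $d\leq1$ or $n=0$.
\end{enumerate}
\end{thm}

The counterexamples which prove this have $H$ a polynomial ring, and they even satisfy $\Tor^A_i(B,B)=0$ for $i>0$. Under this vanishing condition we identify the obstruction: $B$ is skew Calabi--Yau with a Nakayama automorphism extending $\mu_A$ if and only if $\mu_A$ extends to some automorphism of $B$ (Theorem \ref{criterion-thm}). Without it, $B$ can have infinite global dimension although $A$ and $H$ are Calabi--Yau (Example \ref{ex-2}).

Our starting point is Zhu's idea of treating $\Ext^d_{A^e}(A,B^e)$ as a Hopf module and applying \c{S}tefan's spectral sequence \cite{Ste1995}. We observe that descent is needed only for the two modules $\omega\otimes_AB$ and $B\otimes_A\omega$. For extensions which are flat on both sides this observation suffices. The one-sided case and the case $d=1$ require further arguments.

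Section \ref{sec-pre} fixes conventions. Section \ref{sec-flat} contains the proof of Theorem \ref{intro-1}, and Section \ref{sec-Nak} deals with the Nakayama automorphism. Extensions with no flatness assumption are the subject of Section \ref{sec-nonflat}.

\section{Preliminaries}\label{sec-pre}

We work over a field $\kk$ and write $\otimes=\otimes_\kk$, $V^*=\Hom_\kk(V,\kk)$ and $A^e=A\otimes A^{op}$. For an $A$-bimodule $M$ we put $\HH^q(A,M)=\Ext^q_{A^e}(A,M)$. Thus $\HH^0(A,M)$ is $M^A=\{m\mid am=ma\text{ for all }a\in A\}$. If $L$ is a left module and $X$ a right module, then $L\otimes X$ is a bimodule through $a(l\otimes x)a'=al\otimes xa'$.

\subsection{Van den Bergh duality}

An algebra $A$ is \emph{homologically smooth} if it has a finite resolution by finitely generated projective bimodules. It has \emph{VdB duality} of dimension $d$ if, in addition, $\HH^q(A,A\otimes A)=0$ for $q\neq d$ and $\omega=\HH^d(A,A\otimes A)$ is an invertible bimodule. The bimodule structure of $\omega$ comes from the \emph{inner} structure $a(x\otimes y)a'=xa'\otimes ay$.

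If $\omega$ has an element $e$ which generates it freely on each side, then $A$ is \emph{skew Calabi--Yau}. The automorphism $\mu_A$ defined by $ea=\mu_A(a)e$ is a \emph{Nakayama automorphism}. The algebra is \emph{Calabi--Yau} if $e$ can be chosen with $\mu_A=\id$.

Suppose that $A$ has VdB duality of dimension $d$. Then it has a resolution $P_\bullet$ of length $d$ by finitely generated projective bimodules, and $P^\vee_\bullet=\Hom_{A^e}(P_\bullet,A\otimes A)$ is a projective resolution of $\omega$. From $\Hom_{A^e}(P_\bullet,L\otimes X)=X\otimes_AP_\bullet^\vee\otimes_AL$ we obtain natural isomorphisms
\begin{equation}\label{duality}
\HH^q(A,L\otimes X)\cong\Tor^A_{d-q}(X\otimes_A\omega,L)\cong\Tor^A_{d-q}(X,\omega\otimes_AL).
\end{equation}
This is a special case of the duality in \cite{VdB1998}. It has the following standard consequences.

\begin{lem}\label{fd-lem}
Let $A$ have VdB duality of dimension $d$. Then its left and right global dimensions are at most $d$. If $X$ and $Y$ are nonzero finite-dimensional right modules, then $\pd_AX=d$ and $\Ext^d_A(X,Y)\cong\Hom_A(Y\otimes_A\omega,X)^*$.
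\end{lem}
\begin{proof}
The bound follows from $\Ext^q_A(X,Y)=\HH^q(A,\Hom_\kk(X,Y))$, which holds for all modules. For $X$ finite-dimensional and $Y$ arbitrary, \eqref{duality} gives $\Ext^d_A(X,Y)\cong Y\otimes_A\omega\otimes_AX^*$. This space is nonzero for $Y=A$, and its dual is $\Hom_A(Y\otimes_A\omega,X)$.
\end{proof}

\subsection{Hopf algebras}

Throughout, $H$ is a Hopf algebra with bijective antipode $S$. We write $\Delta h=\sum h_1\otimes h_2$, and $\rho(x)=\sum x_0\otimes x_1$ for right coactions. The fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mon1993} says that for a right-right Hopf module $E$ the action map $E^{coH}\otimes H\to E$ is bijective. The map $x\mapsto\sum x_0\lhu Sx_1$ is a projection of $E$ onto $E^{coH}$.

Let $H$ be skew Calabi--Yau of dimension $n$. By \cite[Theorem 1 and Proposition 3.4.2]{LMeu2019}, the antipode is then automatically bijective, the trivial right module $\kk$ has a finite resolution by finitely generated projective modules, and $\Ext^p_H(\kk,H)$ is zero for $p\neq n$ and one-dimensional for $p=n$. Write $\Ext^n_H(\kk,H)={}_\chi\kk$ for a character $\chi$. Like every character, it satisfies $\chi S^2=\chi$. For a free right $H$-module $E$ it follows that
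\begin{equation}\label{H-duality}
\Ext^p_H(\kk,E)=0\quad(p\neq n),\qquad\Ext^n_H(\kk,E)\cong E\otimes_H{}_\chi\kk,
\end{equation}
naturally in $E$.

\subsection{Hopf Galois extensions}

Let $B$ be a right $H$-comodule algebra and $A=B^{coH}$. The extension $A\subseteq B$ is \emph{$H$-Galois} if
\[ \beta\colon B\otimes_AB\to B\otimes H,\qquad x\otimes y\mapsto\sum xy_0\otimes y_1 \]
is bijective. We assume this from now on. The translation map $\kappa(h)=\beta^{-1}(1\otimes h)=\sum\kappa^1(h)\otimes_A\kappa^2(h)$ takes values in $(B\otimes_AB)^A$. By \cite[Remark 3.4]{Sch1990} it satisfies $\sum\kappa^1(h)\kappa^2(h)=\vep(h)$ and
\begin{align}
\sum\kappa^1(h)\otimes_A\kappa^2(h)_0\otimes\kappa^2(h)_1&=\sum\kappa(h_1)\otimes h_2,\label{kappa-1}\\
\sum\kappa^1(h)_0\otimes_A\kappa^2(h)\otimes\kappa^1(h)_1&=\sum\kappa(h_2)\otimes Sh_1.\label{kappa-2}
\end{align}
These identities require no flatness.

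Let $\M^H_B$ be the category of right $B$-modules $M$ with a right coaction such that $\rho(mb)=\sum m_0b_0\otimes m_1b_1$. The next lemma is well known; part (2) is due to Doi and Takeuchi \cite{DT1989}.

\begin{lem}\label{DT-lem}
Let $M\in\M^H_B$, and let $H$ coact on $M\otimes_AB$ through the factor $M$ only.
\begin{enumerate}
\item Multiplication induces a bijection $(M\otimes_AB)^{coH}\to M$.
\item If $B$ is a flat left $A$-module, then $M^{coH}\otimes_AB\to M$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
The map $M\otimes_AB\to M\otimes H$, $m\otimes b\mapsto\sum m_0b\otimes m_1$, is bijective, being the composite of $M\otimes_B\beta$ with the bijection $m\otimes h\mapsto\sum m_0\otimes m_1Sh$. It is colinear for the coaction $\id\otimes\Delta$ on the target, whose coinvariants are $M\otimes1$. This proves (1). In case (2) we have $(M\otimes_AB)^{coH}=M^{coH}\otimes_AB$.
\end{proof}

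For $M=B$, the bijection in this proof shows that $A^{op}\subseteq B^{op}$ is $H^{op}$-Galois. This allows us to interchange left and right.

\begin{defn}
The extension is \emph{Tor-independent} if $\Tor^A_i(B,B)=0$ for all $i>0$. A left $A$-module $L$ \emph{descends} if $\Tor^A_i(B,L)=0$ for all $i>0$ and the map $L\to(B\otimes_AL)^{coH}$, $l\mapsto1\otimes l$, is bijective. The definition for right modules is symmetric.
\end{defn}

Every flat module descends, as one sees by tensoring it with the exact sequence
\begin{equation}\label{equalizer}
0\longrightarrow A\longrightarrow B\xrightarrow{\ b\,\mapsto\,\rho(b)-b\otimes1\ }B\otimes H.
\end{equation}
If the extension is Tor-independent, then $B$ itself descends on each side, by Lemma \ref{DT-lem}(1) and symmetry.

\section{The skew Calabi--Yau property of one-sided flat extensions}\label{sec-flat}

\subsection{\c{S}tefan's spectral sequence for Tor-independent extensions}

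For $h\in H$, let $\lambda_h$ be the $B$-bimodule endomorphism $x\otimes y\mapsto x\kappa(h)y$ of $B\otimes_AB$. Under $\beta$ it corresponds to left multiplication by $1\otimes h$. Hence $B\otimes_AB$ is a free left $H$-module, and $\kk\otimes_H(B\otimes_AB)\cong B$. For a $B$-bimodule $M$, composition with $\lambda_h$ gives the Ulbrich--Miyashita action
\[ m\lhu h=\sum\kappa^1(h)\,m\,\kappa^2(h)\qquad\text{on }M^A=\Hom_{B^e}(B\otimes_AB,M). \]

The arguments of \cite[Theorem 3.3]{Ste1995} and \cite[Proposition 2.11]{LWZ2012} adapt to Tor-independent extensions as follows.

\begin{prop}\label{ss-prop}
Let $A\subseteq B$ be Tor-independent, and let $M$ range over $B$-bimodules.
\begin{enumerate}
\item $\HH^q(A,M)\cong\Ext^q_{B^e}(B\otimes_AB,M)$ as $\delta$-functors of $M$. In particular, the maps $\lambda_h$ induce a natural right $H$-action on $\HH^q(A,M)$.
\item There is a spectral sequence $\Ext^p_H(\kk,\HH^q(A,M))\Rightarrow\HH^{p+q}(B,M)$, natural in $M$.
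\item If $A$ is homologically smooth and $H$ is skew Calabi--Yau, then $B$ is homologically smooth.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P_\bullet$ be any projective bimodule resolution of $A$. Then $P_\bullet\otimes_AB$ is a projective resolution of the left $A$-module $B$, so $B\otimes_AP_\bullet\otimes_AB$ has homology $\Tor^A_\bullet(B,B)$. It is therefore a projective $B$-bimodule resolution of $B\otimes_AB$, which gives (1).

The functor $M\mapsto M^A$ has the exact left adjoint $V\mapsto V\otimes_H(B\otimes_AB)$, so it sends injective bimodules to injective $H$-modules. Moreover $\Hom_H(\kk,M^A)=\Hom_{B^e}(B,M)$. Thus (2) is a Grothendieck spectral sequence.

In (3), the bimodule $B\otimes_AB$ is perfect by the first paragraph. Apply the left adjoint to a finite resolution of $\kk$ by finitely generated projective modules. The result is a finite resolution of $B$ by perfect bimodules, so $B$ is perfect.
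\end{proof}

\subsection{Two Hopf module structures}

If $A$ is homologically smooth, then $\HH^q(A,-)$ commutes with direct sums. The coaction of $B$ then induces coactions on $\HH^q(A,L\otimes B)$ and $\HH^q(A,B\otimes X)$. The following lemma is our version of the Hopf bimodule structure found in \cite[Section 2]{Zhu2025}.

\begin{lem}\label{Hopf-lem}
Let $A$ be homologically smooth, $L$ a left $B$-module and $X$ a right $B$-module. Assume that $q=0$ or that the extension is Tor-independent.
\begin{enumerate}
\item On $E=\HH^q(A,L\otimes B)$ one has $\rho(x\lhu h)=\sum(x_0\lhu h_1)\otimes x_1h_2$.
\item On $E=\HH^q(A,B\otimes X)$ one has $\rho(x\lhu h)=\sum(x_0\lhu h_2)\otimes(Sh_1)x_1$.
\end{enumerate}
In both cases the action map $E^{coH}\otimes H\to E$ is bijective. A projection onto $E^{coH}$ is given by $x\mapsto\sum x_0\lhu Sx_1$ in case (1), and by $x\mapsto\sum x_0\lhu S^{-2}x_1$ in case (2).
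\end{lem}
\begin{proof}
For a $B$-bimodule $M$, let $T_1M$ and $T_2M$ be the space $M\otimes H$ with the respective bimodule structures
\[ b'(m\otimes g)b=\sum b'mb_0\otimes gb_1,\qquad b'(m\otimes g)b=\sum b'_0mb\otimes b'_1g. \]
As $A$-bimodules both are direct sums of copies of $M$, so $\HH^q(A,T_iM)=\HH^q(A,M)\otimes H$. We claim that $h$ acts on this space by
\begin{align*}
x\otimes g&\mapsto\sum(x\lhu h_1)\otimes gh_2&&(i=1),\\
x\otimes g&\mapsto\sum(x\lhu h_2)\otimes(Sh_1)g&&(i=2).
\end{align*}
For $q=0$ this is \eqref{kappa-1} and \eqref{kappa-2}. In the Tor-independent case, the actual action and the proposed formula are two endomorphisms of the $\delta$-functor $\HH^\bullet(A,-)\otimes H$ on $B$-bimodules. By Proposition \ref{ss-prop}(1), this $\delta$-functor vanishes on injectives in positive degrees, so it is universal. The two endomorphisms agree in degree zero, hence in all degrees.

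The coaction of $B$ defines $B$-bimodule maps $L\otimes B\to T_1(L\otimes B)$ and $B\otimes X\to T_2(B\otimes X)$. They induce $H$-linear maps in cohomology, which proves (1) and (2).

In case (1), $E$ is a Hopf module over $H$. In case (2), the coaction $(\id\otimes S^{-1})\rho$ makes $E$ a Hopf module over $H^{cop}$, whose antipode is $S^{-1}$. The remaining assertions follow from the fundamental theorem.
\end{proof}

For the rest of this section, $A$ has VdB duality of dimension $d$. Suppose that the extension is Tor-independent, and put
\[ N=\HH^d(A,B\otimes B)=B\otimes_A\omega\otimes_AB. \]
The evident $B$-bimodule structure of $N$ comes from the inner structure of $B\otimes B$, so it commutes with the $H$-action by naturality. Let $\rho_l$ and $\rho_r$ be the coactions on the left and right copies of $B$ in $B\otimes_A\omega\otimes_AB$, and let $N^l$ and $N^r$ be their coinvariants. Since \eqref{duality} reverses the order of the factors, $\rho_l$ satisfies Lemma \ref{Hopf-lem}(1) and $\rho_r$ satisfies Lemma \ref{Hopf-lem}(2). Inserting $1\in B$ gives maps
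\[ j_l\colon\omega\otimes_AB\to N^l,\qquad j_r\colon B\otimes_A\omega\to N^r. \]
For a character $\psi$ of $H$, let $W_\psi$ be the $B$-bimodule $N\otimes_H{}_\psi\kk$. By Lemma \ref{Hopf-lem}, $N$ is free over $H$, and the quotient map restricts to bijections
\begin{equation}\label{W-eq}
N^l\xrightarrow{\ \cong\ }W_\psi\xleftarrow{\ \cong\ }N^r.
\end{equation}
The first is a map of $A$-$B$-bimodules, and the second of $B$-$A$-bimodules.

\begin{lem}\label{inv-lem}
Suppose that the extension is Tor-independent and $j_l$ is bijective. Let $\theta\colon B\to\End_B(W_\psi)$ be the left action of $B$ on the right $B$-module $W_\psi$. Then $\theta$ is bijective if and only if $j_r$ is. In that case $W_\psi$ is an invertible $B$-bimodule.
\end{lem}
\begin{proof}
By \eqref{W-eq} we have $W_\psi\cong\omega\otimes_AB$. Hence $\End_B(W_\psi)\cong\Hom_A(\omega,W_\psi)\cong\Hom_A(\omega,N^r)$, where homomorphisms are of right modules. Under this identification $\theta$ is the composite
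\[ B\longrightarrow\Hom_A(\omega,B\otimes_A\omega)\xrightarrow{\ \Hom_A(\omega,\,j_r)\ }\Hom_A(\omega,N^r). \]
As $\omega$ is invertible, the first map is bijective and $\Hom_A(\omega,-)$ is an equivalence. This proves the first assertion. The second is Morita's theorem, since $\omega\otimes_AB$ is a progenerator over $B$.
\end{proof}

\subsection{Admissible extensions}

\begin{defn}
The extension $A\subseteq B$ is \emph{admissible} if it is Tor-independent, the left $A$-module $\omega\otimes_AB$ descends, and the right $A$-module $B\otimes_A\omega$ descends.
\end{defn}

For an admissible extension, both $j_l$ and $j_r$ are bijective.

\begin{prop}\label{adm-prop}
Let $A\subseteq B$ be admissible, and let $H$ be skew Calabi--Yau of dimension $n$. Then $B$ has VdB duality of dimension $d+n$, with dual bimodule $W_\chi$. If $A$ is skew Calabi--Yau, then so is $B$, and it has a Nakayama automorphism extending $\mu_A$.
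\end{prop}
\begin{proof}
The algebra $B$ is homologically smooth by Proposition \ref{ss-prop}(3). For $q\neq d$ we have $\HH^q(A,B\otimes B)\cong\Tor^A_{d-q}(B,\omega\otimes_AB)=0$. Since $N$ is free over $H$, the spectral sequence and \eqref{H-duality} show that $\HH^i(B,B\otimes B)$ is zero for $i\neq d+n$ and is $W_\chi$ for $i=d+n$. By naturality this identification respects the inner bimodule structure. The bimodule $W_\chi$ is invertible by Lemma \ref{inv-lem}.

If $e$ generates $\omega$ freely on each side, then by \eqref{W-eq} the class $\bar\xi$ of $\xi=1\otimes e\otimes1$ generates $W_\chi$ freely on each side. Moreover $\bar\xi a=\mu_A(a)\bar\xi$ for $a\in A$.
\end{proof}

\begin{prop}\label{flat-prop}
If $B$ is flat as a left or as a right $A$-module, then $A\subseteq B$ is admissible.
\end{prop}
\begin{proof}
By symmetry we may assume that $B$ is flat as a left module. Then so is $\omega\otimes_AB$, which therefore descends, and all the required Tor groups vanish. It remains to show that $j_r$ is bijective. By Lemma \ref{inv-lem} with $\psi=\vep$, it suffices to show that $\theta$ is bijective.

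Identify $W_\vep$ with $N^l=\omega\otimes_AB$. The projection $N\to N^l$ of Lemma \ref{Hopf-lem} does not change classes in $W_\vep$. Hence
\[ \theta(b)(x)=\sum(b_0x)\lhu Sb_1\qquad(b\in B,\ x\in N^l). \]
For $x=1\otimes w\otimes1$ with $w\in\omega$, Lemma \ref{Hopf-lem}(2) gives
\begin{equation}\label{theta-eq}
\rho_r\big(\theta(b)(x)\big)=\sum\big((b_0x)\lhu Sb_1\big)\otimes S^2b_2=\sum\theta(b_0)(x)\otimes S^2b_1.
\end{equation}
The algebra $B'=\End_B(\omega\otimes_AB)=\omega\otimes_AB\otimes_A\omega^{-1}$ is a comodule algebra through its middle factor. Its coinvariants are $\omega\otimes_A\omega^{-1}=A$, and $\theta$ is the identity on $A$. Equation \eqref{theta-eq} says that $\rho\theta=(\theta\otimes S^2)\rho$.

Consequently the action $f\cdot b=f\theta(b)$ and the coaction $(\id\otimes S^{-2})\rho$ make $B'$ an object of $\M^H_B$ with coinvariants $A$. By Lemma \ref{DT-lem}(2), the multiplication map $A\otimes_AB\to B'$ is bijective. This map is $\theta$.
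\end{proof}

Propositions \ref{adm-prop} and \ref{flat-prop} give the main result of this section.

\begin{thm}\label{flat-thm}
Let $H$ be skew Calabi--Yau of dimension $n$, and let $A\subseteq B$ be an $H$-Galois extension with $B$ flat over $A$ on at least one side.
\begin{enumerate}
\item VdB duality of dimension $d$ for $A$ implies VdB duality of dimension $d+n$ for $B$.
\item If moreover $A$ is skew Calabi--Yau, then so is $B$. \qed
\end{enumerate}
\end{thm}

Beyond the flat case we have the following criterion.

\begin{thm}\label{criterion-thm}
Let $A\subseteq B$ be a Tor-independent $H$-Galois extension, with $A$ and $H$ skew Calabi--Yau of dimensions $d$ and $n$. The following are equivalent.
\begin{enumerate}
\item $\mu_A$ extends to an algebra automorphism of $B$.
\item The extension is admissible.
\item $B$ is skew Calabi--Yau of dimension $d+n$, with a Nakayama automorphism extending $\mu_A$.
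\end{enumerate}
In particular, these conditions hold if $A$ is Calabi--Yau.
\end{thm}
\begin{proof}
Proposition \ref{adm-prop} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is trivial. Suppose that an automorphism $\sigma$ extends $\mu_A$. Then $e\otimes b\mapsto\sigma(b)$ is an isomorphism $\omega\otimes_AB\to B$ of left $A$-modules, and $b\otimes e\mapsto\sigma^{-1}(b)$ is an isomorphism $B\otimes_A\omega\to B$ of right $A$-modules. Since $B$ descends on each side, (2) follows.
\end{proof}

\section{Nakayama automorphisms of Hopf Galois extensions}\label{sec-Nak}

In this section $A$ and $H$ are skew Calabi--Yau of dimensions $d$ and $n$. We fix the generator $e$ of $\omega$ and put $\xi=1\otimes e\otimes1\in N$.

\subsection{The general formula}

\begin{thm}\label{Nak-thm}
Let $A\subseteq B$ be admissible, for instance flat on one side. There is a unique map $\nu\colon B\to B$ such that
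\begin{equation}\label{nu-eq}
\nu(b)\,\xi=\sum(\xi\lhu S^{-2}b_1)\,b_0\qquad\text{in }B\otimes_A\omega\otimes_AB.
\end{equation}
It is an algebra automorphism with $\nu|_A=\mu_A$ and $\rho\nu=(\nu\otimes S^{-2})\rho$. The map
\[ \mu_B(b)=\sum\nu(b_0)\,\chi(Sb_1) \]
is a Nakayama automorphism of $B$.
\end{thm}
\begin{proof}
The right side of \eqref{nu-eq} is the image of $\xi b$ under the projection $N\to N^r$ of Lemma \ref{Hopf-lem}. As $j_r$ is bijective, $N^r$ is the free left $B$-module on $\xi$. So $\nu$ exists and is unique, and clearly $\nu|_A=\mu_A$.

In $W_\vep$, equation \eqref{nu-eq} becomes $\nu(b)\bar\xi=\bar\xi b$. Since $\bar\xi$ is a free generator on each side, $\nu$ is an algebra automorphism. Applying $\rho_l$ to \eqref{nu-eq} and using Lemma \ref{Hopf-lem}(1), we get
\[ \sum\nu(b)_0\,\xi\otimes\nu(b)_1=\sum(\xi\lhu S^{-2}b_1)b_0\otimes S^{-2}b_2=\sum\nu(b_0)\xi\otimes S^{-2}b_1, \]
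which is the stated colinearity.

In $W_\chi$, equation \eqref{nu-eq} becomes $\nu(b)\bar\xi=\sum\bar\xi b_0\chi(b_1)$. Hence
\[ \mu_B(b)\bar\xi=\sum\bar\xi\, b_0\,\chi(b_1)\chi(Sb_2)=\bar\xi b. \]
By Proposition \ref{adm-prop} and its proof, $W_\chi$ is the dual bimodule of $B$ and $\bar\xi$ generates it freely on each side.
\end{proof}

If $B=A\#_\sigma H$ is a crossed product, the colinearity of $\nu$ forces
\[ \nu(a\#h)=\sum\mu_A(a)\,\delta(S^{-2}h_1)\#S^{-2}h_2,\qquad\delta(h):=(\id\otimes\vep)\nu(1\#S^2h). \]
Then $\mu_B$ has the form given in \cite[Theorem 0.3]{Zhu2025}, with $\delta$ in the position of the homological determinant.

\subsection{A closed formula for faithfully flat extensions}

We write $f=f'\otimes f''$ for a map into a tensor product, with summation understood. The next lemma concerns $A$ alone.

\begin{lem}\label{eta-lem}
There is $\eta=\sum a^0\otimes a^1\otimes\dots\otimes a^d\in A^{\otimes(d+1)}$ with the following property. For every left module $L$, right module $X$ and Hochschild cocycle $f\colon A^{\otimes d}\to L\otimes X$, the class of $f$ in $X\otimes_A\omega\otimes_AL$ is
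\[ \sum f''(a^1,\dots,a^d)\otimes e\otimes a^0f'(a^1,\dots,a^d). \]
\end{lem}
\begin{proof}
Take $P_\bullet$ as in \eqref{duality}. The map $A\otimes A\to\omega$, $x\otimes y\mapsto yex$, is a surjection of bimodules for the inner structure. The quotient map $P_d^\vee\to\omega$ lifts along it, and since $P_d$ is finitely generated projective, the lift is evaluation at some $p\in P_d$. Thus $g\in P_d^\vee$ has class $g''(p)\,e\,g'(p)$. It follows that any $g$ in $\Hom_{A^e}(P_d,L\otimes X)=X\otimes_AP_d^\vee\otimes_AL$ has class $g''(p)\otimes e\otimes g'(p)$.

Let $\sum a'\otimes a^1\otimes\dots\otimes a^d\otimes a''$ be the image of $p$ under a comparison map from $P_\bullet$ to the bar resolution. Since $a''e=e\mu_A^{-1}(a'')$, we may take $a^0=\mu_A^{-1}(a'')a'$.
\end{proof}

A \emph{strong connection} is a linear lift $\ell\colon H\to B\otimes B$ of $\kappa$, written $\ell(h)=\sum\ell^1(h)\otimes\ell^2(h)$, which satisfies \eqref{kappa-1} and \eqref{kappa-2} with $\otimes$ in place of $\otimes_A$. Every faithfully flat extension has one, by \cite[Theorem 5.6]{SS2005} and \cite[Section 2]{BH2004}.

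\begin{thm}\label{closed-thm}
Let $A\subseteq B$ be faithfully flat, with strong connection $\ell$. Let $\phi\colon A^{\otimes d}\to A\otimes A$ be a cocycle representing $e$, and let $\eta$ be as in Lemma \ref{eta-lem}. Then
\[ \mu_B(b)=\sum\phi''(\mathbf c)\,\ell^2(S^{-2}b_{d+1})\;\mu_A\Big(a^0\,\ell^1(S^{-2}b_1)\,\phi'(\mathbf c)\,b_0\Big)\,\chi(Sb_{d+2}), \]
where $\mathbf c=(c^1,\dots,c^d)$ and $c^i=\ell^2(S^{-2}b_i)\,a^i\,\ell^1(S^{-2}b_{i+1})$. After summation, the arguments of $\phi$ and $\mu_A$ lie in $A$.
\end{thm}
\begin{proof}
For $h\in H$ and $x^1,\dots,x^q\in A$, consider the tensor
\[ \sum\ell^1(h_1)\otimes\ell^2(h_1)x^1\ell^1(h_2)\otimes\dots\otimes\ell^2(h_q)x^q\ell^1(h_{q+1})\otimes\ell^2(h_{q+1}). \]
Tensors of this shape occur in the Chern--Galois character of \cite{BH2004}. By the two colinearity properties of $\ell$, it is coinvariant in each of the $q$ middle positions, so it lies in $B\otimes A^{\otimes q}\otimes B$. Sending $1\otimes x^1\otimes\dots\otimes x^q\otimes1$ to it defines a $B$-bimodule endomorphism of $B\otimes A^{\otimes q}\otimes B$. These endomorphisms commute with all face maps, because $\sum\ell^1(g)\ell^2(g)=\vep(g)$. They therefore lift $\lambda_h$ to the resolution $B\otimes A^{\otimes\bullet}\otimes B$ of $B\otimes_AB$.

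The class $\xi\lhu h$ is represented by the composite of $\phi$ with this lift. Lemma \ref{eta-lem} yields
\begin{equation}\label{xi-h}
\xi\lhu h=\sum\phi''(\mathbf c)\,\ell^2(h_{d+1})\otimes e\otimes a^0\,\ell^1(h_1)\,\phi'(\mathbf c),
\end{equation}
where now $c^i=\ell^2(h_i)a^i\ell^1(h_{i+1})$.

Let $K\subseteq B\otimes B$ be the space of coinvariants for the diagonal coaction. If $\sum y\otimes y'\in K$, then $\sum yay'\in A$ for every $a\in A$. Property \eqref{kappa-2} of $\ell$ and the identity $\sum(S^{-1}g_2)g_1=\vep(g)$ show that
\[ \sum\big(\ell^1(S^{-2}b_1)\otimes b_0\big)\otimes\ell^2(S^{-2}b_1)\in K\otimes B. \]
Hence, when \eqref{xi-h} is substituted into \eqref{nu-eq}, the factor to the right of $e$ lies in $A$. Moving it across $e$ applies $\mu_A$ to it, and the formula follows from Theorem \ref{Nak-thm}.
\end{proof}

For $A=\kk$ the formula reads $\mu_B(b)=\sum\kappa^2(S^{-2}b_1)\kappa^1(S^{-2}b_1)b_0\chi(Sb_2)$, in agreement with \cite[Theorem 2.30]{Zhu2025}.

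\section{Hopf Galois extensions without flatness}\label{sec-nonflat}

\subsection{Coinvariant subalgebras of dimension one}

Suppose that $A$ has VdB duality of dimension one, and write $\tau X=X\otimes_A\omega$. The functor $\tau$ is an autoequivalence of the category of right modules, and it restricts to one of the finite-dimensional modules.

\begin{lem}\label{period-lem}
Let $\kk$ be algebraically closed. For every finite-dimensional right $A$-module $X$ there is $r\geq1$ with $\tau^rX\cong X$.
\end{lem}
\begin{proof}
We first use an elementary form of the noncommutative Riemann--Roch formula (cf.\ \cite{Shk2013}). For finite-dimensional modules $X,Y$, put
\begin{align*}
\langle X,Y\rangle&=\dim\Hom_A(X,Y)-\dim\Ext^1_A(X,Y)\\
&=\dim\Hom_{A^e}(P_0,X^*\otimes Y)-\dim\Hom_{A^e}(P_1,X^*\otimes Y).
\end{align*}
Each $P_i$ is the image of an idempotent matrix over $A^e$, and the rank of an idempotent operator, viewed in $\kk$, is its trace. Hence there are $a_1,a_1',\dots,a_s,a_s'\in A$, independent of $X$ and $Y$, such that
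\[ \langle X,Y\rangle=\sum_{m=1}^s\tr(a_m|X)\tr(a'_m|Y)\qquad\text{in }\kk. \]
So every matrix $(\langle X_i,X_j\rangle)$ has rank at most $s$ over $\kk$.

Let $X$ be simple. If $X,\tau X,\dots,\tau^sX$ were pairwise nonisomorphic, Lemma \ref{fd-lem} would give $\langle\tau^iX,\tau^jX\rangle=\delta_{i,j}-\delta_{i,j+1}$ for $0\leq i,j\leq s$, except possibly at $(i,j)=(0,s)$. The exception occurs only if $\tau^{s+1}X\cong X$, and then we are done. Otherwise the matrix is unitriangular of size $s+1$, which is impossible. Thus the lemma holds for simple modules.

In general we may assume that $X$ is indecomposable. Choose $r$ such that $\tau^r$ fixes every composition factor of $X$. Let $\bar A$ be the finite-dimensional image of $A$ in $\End_\kk(X\oplus\tau^rX)$. For simple modules $Y,Y'$, Lemma \ref{fd-lem} shows that $\Ext^1_A(Y,Y')$ is one-dimensional if $Y\cong\tau Y'$ and zero otherwise. So each vertex of the quiver of $\bar A$ is the source of at most one arrow and the target of at most one arrow. Such an algebra is a Nakayama algebra, and its indecomposable modules are determined by their top and their length \cite[Theorems V.3.2 and V.3.5]{ASS2006}. These invariants agree for $X$ and $\tau^rX$.
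\end{proof}

\begin{prop}\label{dim1-prop}
If $A$ has VdB duality of dimension $d\leq1$, then every $H$-Galois extension $A\subseteq B$ is admissible.
\end{prop}
\begin{proof}
If $d=0$, then $A$ is semisimple and Proposition \ref{flat-prop} applies. Let $d=1$. The hypotheses are preserved by extension of the base field, and admissibility can be tested after such an extension. So we may assume that $\kk$ is algebraically closed.

Let $\mathcal C$ be the class of right $A$-modules $X$ with $\Tor_1^A(X,B)=0$. Since $A$ is hereditary, $\Tor_1^A$ is left exact in each variable. In particular $\mathcal C$ is closed under submodules.

\emph{Step 1: $\tau X\in\mathcal C$ for every right $B$-module $X$.} By \eqref{duality} we have $\Tor^A_1(\tau X,B)\cong(B\otimes X)^A$. The coinvariants of this space are $(A\otimes X)^A\cong\Tor^A_1(\tau X,A)=0$. By Lemma \ref{Hopf-lem} with $q=0$, the whole space is zero.

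\emph{Step 2: if $X\in\mathcal C$, then $X\to X\otimes_AB$ is injective and $\tau X\in\mathcal C$.} By \eqref{equalizer}, the left module $B/A$ embeds in a direct sum of copies of $B$. Hence $\Tor^A_1(X,B/A)=0$, which gives injectivity. Then $\tau X$ embeds in $\tau(X\otimes_AB)$, which lies in $\mathcal C$ by Step 1.

\emph{Step 3: the extension is Tor-independent.} Suppose that $\Tor^A_1(B,B)\cong(B\otimes\tau^{-1}B)^A$ contains a nonzero element $\sum b^i\otimes y^i$, written with the $b^i$ linearly independent. The equations $\sum ab^i\otimes y^i=\sum b^i\otimes y^ia$ show that the span $Y$ of the $y^i$ is a submodule of $\tau^{-1}B$. Then $X=\tau Y$ is a finite-dimensional submodule of $B$, and $X\notin\mathcal C$ because $(B\otimes Y)^A\neq0$. On the other hand $\tau X\subseteq\tau B$ lies in $\mathcal C$ by Step 1, so $\tau^rX\in\mathcal C$ for all $r\geq1$ by Step 2. This contradicts Lemma \ref{period-lem}.

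\emph{Step 4: every $X\in\mathcal C$ descends.} By Step 3, any right $B$-module $M$ satisfies $M\Lt_AB\cong M\Lt_B(B\otimes_AB)\cong M\otimes H$, and so lies in $\mathcal C$. Take $M=X\otimes_AB\in\M^H_B$ and $Y=M^{coH}$. Then $X\subseteq Y$ by Step 2. Both $Y\subseteq M$ and $M/Y\hookrightarrow M\otimes H$ lie in $\mathcal C$. Thus $Y\otimes_AB$ embeds in $M\otimes_AB$, and its image is coinvariant for the coaction on $M$. By Lemma \ref{DT-lem}(1), multiplication $Y\otimes_AB\to M$ is injective.

The composite $X\otimes_AB\to Y\otimes_AB\to M$ is the identity, so its first map is bijective. The long exact sequence of Tor now gives $Y/X\in\mathcal C$ and $(Y/X)\otimes_AB=0$. By Step 2, $Y=X$.

Steps 1 and 4 show that $B\otimes_A\omega=\tau B$ descends. By symmetry, so does $\omega\otimes_AB$.
\end{proof}

\subsection{A construction of non-flat extensions}

Let $H=\kk[t]$ with $t$ primitive. Let $\Lambda$ be an algebra, $I=I^2$ a proper ideal, and $c\in I$ a central nonzerodivisor of $\Lambda$. Put $\bar\Lambda=\Lambda/I$ and, with $z,v,w$ central variables,
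\[ A=\Lambda[z],\qquad C=A[v,w]/(cw-zv-1). \]
Let $H$ coact trivially on $A$, and by $\rho(v)=v\otimes1+c\otimes t$ and $\rho(w)=w\otimes1+z\otimes t$. This is a base change of Bell's example $\kk[c,z]\subseteq\mathcal O(SL_2)$ \cite[Example 2.4]{Bel2000}. With $u=w/z$ we have
\[ C[z^{-1}]=A[z^{-1}][u],\qquad C[c^{-1}]=A[c^{-1}][v/c], \]
and these are the trivial $H$-Galois extensions of $A[z^{-1}]$ and $A[c^{-1}]$. The elements $c$ and $z$ generate the unit ideal of the center of $C$. It follows that $C$ is flat over $A$ on both sides and that $C\otimes_AC\to C\otimes H$ is bijective. In particular $c$ and $z$ are nonzerodivisors in $C$, and $C^{coH}=A[z^{-1}]\cap A[c^{-1}]=A$.

Let $J=IC$. Since $c\in I$, we have $C/J=\bar\Lambda[z^{\pm1},u]$. Define
\[ B=\text{the preimage in $C$ of }\ \bar B=\bar\Lambda[z,u]. \]
Then $B$ is a comodule subalgebra of $C$ containing $A$, so $B^{coH}=A$. Also $B[z^{-1}]=C[z^{-1}]=\Lambda[z^{\pm1},u]$.

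\begin{prop}\label{constr-prop}
With this notation, the following hold.
\begin{enumerate}
\item $A\subseteq B$ is an $H$-Galois extension.
\item If $\Lambda$ is hereditary, the extension is Tor-independent.
\item Let $Y$ be a nonzero right $\bar\Lambda$-module, viewed as a $B$-module through $\bar B/(z,u)$. Then $\pd_{\bar\Lambda}Y\leq\pd_BY\leq\pd_{\bar\Lambda}Y+2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Every element of the $A$-module $C/B$ is killed by $c$ and by a power of $z$, so $C\otimes_A(C/B)=0$. As $C$ is flat over $A$ and $J$ is a right $C$-module, $J\Lt_A(C/B)=0$. Therefore
\begin{equation}\label{J-eq}
J\Lt_AB\cong J\otimes_AC\cong J\otimes H,
\end{equation}
where the last isomorphism is induced by the Galois map of $C$.

Since $I=I^2$, we have $J=IJ\subseteq IB\subseteq J$. Hence $\bar B\otimes_AB=\bar B\otimes_{\bar\Lambda[z]}\bar B$, which the Galois map identifies with $\bar B\otimes H$. Now $\beta$ maps the exact sequence
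\[ J\otimes_AB\to B\otimes_AB\to\bar B\otimes_AB\to0 \]
to the exact sequence $0\to J\otimes H\to B\otimes H\to\bar B\otimes H\to0$. It is bijective on the outer terms, hence on the middle one.

(2) The module $C$ is flat over $\Lambda$, and so is its submodule $B$, because $\Lambda$ is hereditary. Thus $\Tor^A_i(\bar\Lambda[z],B)=\Tor^\Lambda_i(\bar\Lambda,B)=0$ for $i>0$. As $\bar B$ is free over $\bar\Lambda[z]$, we get $\Tor^A_i(\bar B,B)=0$. Together with \eqref{J-eq} this gives $\Tor^A_i(B,B)=0$.

(3) The central element $f=cw$ lies in $J$, and $y-fy=-z(vy)\in zJ$ for all $y\in J$. So $f$ becomes a central idempotent of $B/zB$ which generates the image of $J$. Hence $\bar B/z\bar B=\bar\Lambda[u]$ is a direct factor of the ring $B/zB$. In particular $\pd_B\bar\Lambda[u]\leq1$, and
\[ \pd_BY\leq\pd_{\bar\Lambda[u]}Y+1\leq\pd_{\bar\Lambda}Y+2. \]
Since $z$ is a nonzerodivisor in both $B$ and $\bar B$, we also have
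\[ Y\Lt_B\bar B\cong Y\Lt_{B/zB}\bar\Lambda[u]\cong Y. \]
So $-\otimes_B\bar B$ turns a projective resolution of $Y$ over $B$ into one over $\bar B$. Its terms are projective over $\bar\Lambda$, which gives the lower bound.
\end{proof}

\begin{ex}\label{ex-1}
Take
\[ \Lambda=\begin{pmatrix}\kk[c]&\kk[c]\\ c\kk[c]&\kk[c]\end{pmatrix},\qquad I=\Lambda e_{11}\Lambda=\begin{pmatrix}\kk[c]&\kk[c]\\ c\kk[c]&c\kk[c]\end{pmatrix},\qquad\bar\Lambda=\kk. \]
Here $\Lambda\cong(\kk\times\kk)[x;\sigma]$, where $\sigma$ exchanges the two factors and $c=x^2$. An Ore extension of a skew Calabi--Yau algebra by an automorphism is skew Calabi--Yau of dimension one higher \cite{LWW2014}. So $\Lambda$, $A=\Lambda[z]$ and $\Lambda[z^{\pm1},u]$ are skew Calabi--Yau of dimensions $1$, $2$ and $3$.

By Proposition \ref{constr-prop}(3), the one-dimensional $B$-module $Y=\bar\Lambda$ has $\pd_BY\leq2$. Let $X$ be a nonzero finite-dimensional module over $B[z^{-1}]=\Lambda[z^{\pm1},u]$. Lemma \ref{fd-lem} gives $\pd_BX\geq\pd_{B[z^{-1}]}X=3$. By the same lemma, $B$ does not have VdB duality of any dimension. The extension is nevertheless Tor-independent, and $B$ is homologically smooth by Proposition \ref{ss-prop}(3).
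\end{ex}

\begin{ex}\label{ex-2}
Grade $\kk[x,y]$ by $G=\mathbb Z/3$, with $\deg x=1$ and $\deg y=-1$, and let $\Lambda=\kk[x,y]\#(\kk G)^*$. This is the preprojective algebra of type $\widetilde A_2$. The homological determinant is trivial, so $\Lambda$ is Calabi--Yau of dimension $2$ by \cite{LMeu2019}. Let $e_0,e_1,e_2$ be the primitive idempotents of $(\kk G)^*$, and take $I=\Lambda e_0\Lambda$ and $c=x^3\in I$.

Then $\bar\Lambda$ is the path algebra of an oriented $2$-cycle modulo all paths of length two. Each of its two simple modules is the syzygy of the other, so both have infinite projective dimension. By Proposition \ref{constr-prop}, $B$ has infinite global dimension. Thus a $\kk[t]$-Galois extension of the three-dimensional Calabi--Yau algebra $\Lambda[z]$ need not be homologically smooth.
\end{ex}

\subsection{The dimensions in which flatness can be omitted}

\begin{thm}\label{range-thm}
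Let $d,n\geq0$.
\begin{enumerate}
\item Suppose that $d\leq1$ or $n=0$. If $A\subseteq B$ is any $H$-Galois extension with $A$ and $H$ skew Calabi--Yau of dimensions $d$ and $n$, then $B$ is skew Calabi--Yau of dimension $d+n$, with the Nakayama automorphism of Theorem \ref{Nak-thm}.
\item Suppose that $d\geq2$ and $n\geq1$, and let $H=\kk[t_1,\dots,t_n]$. There is a Tor-independent $H$-Galois extension $A\subseteq B$ such that $A$ is skew Calabi--Yau of dimension $d$ and $B$ does not have VdB duality.
\end{enumerate}
\end{thm}
\begin{proof}
(1) It suffices to show that the extension is admissible. For $d\leq1$ this is Proposition \ref{dim1-prop}. If $n=0$, then $H$ is semisimple, hence finite-dimensional \cite{Swe1969}. A Galois extension over a finite-dimensional Hopf algebra is projective over its coinvariants \cite[Theorem 1.7]{KT1981}, so Proposition \ref{flat-prop} applies.

(2) Start from the extension $A\subseteq B$ of Example \ref{ex-1}, with $t=t_1$, and form
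\[ A[y_1,\dots,y_{d-2}]\subseteq B[y_1,\dots,y_{d-2}]\otimes\kk[t_2,\dots,t_n]. \]
This is a Tor-independent $H$-Galois extension of a skew Calabi--Yau algebra of dimension $d$. Let the $m=d+n-3$ new variables act by zero on the modules $X$ and $Y$ of that example. Their projective dimensions both increase by $m$, so they remain different. Lemma \ref{fd-lem} again excludes VdB duality.
\end{proof}

If $A$ is required to be Calabi--Yau rather than skew Calabi--Yau, then Example \ref{ex-2} and its polynomial extensions give counterexamples for all $d\geq3$ and $n\geq1$. We have not decided the remaining case of this variant.

\begin{ques}
Is there an $H$-Galois extension $A\subseteq B$, with $H$ skew Calabi--Yau and $A$ Calabi--Yau of dimension two, such that $B$ is not skew Calabi--Yau? By Theorem \ref{criterion-thm}, it could not be Tor-independent.
\end{ques}

\end{document}
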